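# Quantum discreteness and conductance noise in tunnel junctions at arbitrary transparency and observation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzovlev, Medvedev and Grishin estimated the conductance fluctuations that fast voltage noise produces in a junction with discrete levels. They conjectured that these fluctuations become 1/f noise at long times. We treat their model, with leads attached, to all orders in the transparency and for all times. The relative noise spectrum is bounded at every frequency, uniformly in the number and positions of the levels, so the conjecture fails in this model. For a phase with independent increments we obtain a sharp bound. For weak tunnelling we replace their estimate by an exact formula, and for equidistant levels we find the spectrum in closed form at any transparency.

## I. INTRODUCTION

1. Flicker noise in conductors is usually traced to slow fluctuators with a broad distribution of relaxation times [1,2]. Kuzovlev, Medvedev and Grishin (KMG) [3], developing Ref. [4], proposed a mechanism that needs nothing slow. Fast voltage noise turns the tunnelling amplitudes into random walks, and when the levels are discrete the total jump probability fails to self-average. For level spacing $\delta E$ and temperature $T$ they estimated the relative conductance variance as

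$$\delta G^2\approx \delta E/T. \tag{1}$$

Their calculation is of lowest order in the transparency. It covers observation times $\Delta t$ up to the transfer time $\tau_t$ of one electron. Since (1) does not contain $\Delta t$, they read it as a spectrum $\propto\delta(f)$. They conjectured that it persists at all times and broadens into $1/f$.

2. Later arguments for fundamental 1/f noise [5,6] concern other models, and we know of no solution of this one beyond lowest order. Three related lines of work should be credited.

Current noise in a classical fluctuating potential was calculated for open interferometers, which have no discrete levels, in [7,8]. The variance of the noise-conditioned charge was obtained for the quantum exclusion process in [9]. In optics, a recirculating loop is known to convert phase noise into intensity noise with a periodic spectrum [10], which is the analogue of the effect in Sec. V.

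3. We obtain the following results.

- For weak tunnelling, the variance is a sum over pairs of transitions with equal Bohr frequencies, Eq. (11). It lies far above (1) for equidistant levels and far below (1) for generic ones.
- For any levels, transparency and fast noise, the relative spectrum obeys the bound (15). Thus $\delta G^2$ is at most of order $\tau_t/\Delta t$.
- For a phase with independent increments there is a bound (19) that holds for arbitrary level lifetimes, and a bound (20) with the best possible constant.
- For equidistant levels the whole spectrum is given by (25).

As in the calculation of [3], the voltage noise is a prescribed classical process. The back-action of the electrons on it is not treated.

## II. MODEL AND TIME SCALES

1. We put $\hbar=e=1$. The left and right electrodes have levels $E_k$ and $E_q$, with projectors $P_L$ and $P_R$. The one-electron Hamiltonian $h$ contains these levels and arbitrary tunnel elements $h_{qk}=g_{kq}$. The voltage noise adds $-u(t)P_R$. Following [3], we write

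$$Z=e^{i\varphi},\qquad \dot\varphi=u,\qquad K(\tau)=\langle Z(\tau)Z^*(0)\rangle,$$

$$\tau_{coh}=\int_0^\infty|K|\,d\tau,\qquad \Delta E=2\pi/\tau_{coh},\qquad \tau_g=2\pi/\delta E.$$

Angle brackets denote the noise average.

A steady current requires leads. Let level $j$ be filled at rate $\gamma_jf_j$ and emptied at rate $\gamma_j(1-f_j)$, where $f_j$ is the Fermi occupation of its lead. For this standard many-electron Lindblad model, the one-electron density matrix obeys a closed linear equation [11,12].

Raising the left chemical potential by $U$ adds $w_k=f(E_k-U)-f(E_k)\in[0,1]$ to the left occupations. Any shift of the levels is included in $h$. The bias-induced part $\sigma$ of the density matrix then satisfies

$$\dot\sigma=-i[h-uP_R,\sigma]-\tfrac12\{\Gamma,\sigma-W\}, \tag{2}$$

where $\Gamma={\rm diag}(\gamma_j)$ and $W=\sum_kw_k|k\rangle\langle k|$.

Let $(y,x)={\rm tr}\,y^\dagger x$, with norm $\|x\|$. For a given noise realization, the currents through the barrier and into the right lead are

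$$J=(b,\sigma),\qquad b=-i[h,P_L],\qquad I={\rm tr}\,\Gamma P_R\sigma. \tag{3}$$

Their difference is $\frac{d}{dt}{\rm tr}P_R\sigma$. In the steady state they therefore have the same mean $\bar I$ and the same zero-frequency noise.

2. Unless stated otherwise, all $\gamma_j=\gamma$. Then $\dot I=\gamma(J-I)$, and the steady solution of (2) gives

$$I(t)=\gamma^2\int_0^\infty e^{-\gamma\tau}n(t-\tau,t)\,d\tau,\qquad n(s,t)=\sum_kw_kp_k(s,t). \tag{4}$$

Here $p_k(s,t)=\|P_R\,\mathcal U(t,s)|k\rangle\|^2$, and $\mathcal U$ is the propagator of $h-uP_R$. The quantity $n$ is the excess charge in Eq. (15) of [3], with the exact jump probabilities in place of the perturbative ones.

The number of active levels is $N=\sum_kw_k\approx U/\delta E$. We define the transfer time by $\tau_t=N/\bar I$, as in Eq. (1) of [3]. Since $n\le N$, always $\gamma\tau_t\ge1$.

The relative two-sided spectrum is

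$$S_I(\omega)=\bar I^{-2}\int {\rm Cov}\big(I(t),I(0)\big)e^{i\omega t}dt, \tag{5}$$

and similarly for $S_J$. Thus $S_I=S_J\,\gamma^2/(\gamma^2+\omega^2)$. We write $\delta G^2$ for the relative variance of the charge passed in time $\Delta t$. In the steady state it is at most $\sup_\omega S/\Delta t$.

3. Let $\rho(t)$ be the largest correlation coefficient between a functional of the stationary noise before time $0$ and a functional of it after time $t$ [13]. We call the noise *fast* if

$$\tau_c=\int_0^\infty\rho(t)\,dt<\infty .$$

This covers both examples in [3]. For a Gaussian Ornstein–Uhlenbeck voltage $\tau_c=RC$, and for an irreducible finite-state Markov voltage $\rho$ decays exponentially.

A subclass with $\tau_c=0$ consists of phases with stationary independent increments, including jumps. After absorbing a drift into the $E_q$, one has $K=e^{-\kappa|\tau|}$ with $\kappa=1/\tau_{coh}$. In Itô form,

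$$dZ=Z(-\kappa\,dt+d\eta),\qquad \langle|d\eta|^2\rangle=2\kappa\,dt. \tag{6}$$

Here $\eta$ is a martingale with independent increments, and the second relation follows from $|Z|=1$.

## III. FLUCTUATIONS AT WEAK TUNNELLING

1. Take a Brownian phase, so that $d\eta=i\,d\varphi$ and $d\varphi^2=2\kappa\,dt$. Label transitions by $a=(k,q)$, and put

$$\omega_a=E_q-E_k,\qquad z_a=\gamma+\kappa+i\omega_a,\qquad c_a=w_k|g_{kq}|^2 .$$

To lowest order in $g$, Eq. (2) gives $\sigma_{qk}=-ig_{kq}w_kA_a$, where

$$dA_a=(1-z_aA_a)\,dt+iA_a\,d\varphi,\qquad J=2\,{\rm Re}\sum_ac_aA_a. \tag{7}$$

Hence $\bar I=\sum_aJ_a$ with $J_a=2c_a{\rm Re}\,z_a^{-1}$. Solve (7) for $A_a\,dt$ and set $X=\sum_ac_aA_a/z_a$. This gives

$$\int_0^{\Delta t}(J-\bar I)\,dt=-2\int_0^{\Delta t}{\rm Im}X\,d\varphi-2\,{\rm Re}\,[X(\Delta t)-X(0)]. \tag{8}$$

The first term on the right is a martingale with variance $4\kappa\int\langle|X|^2-{\rm Re}X^2\rangle dt$. By Itô's rule, the moments it involves obey

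$$\begin{aligned}
\partial_t\langle A_a\rangle&=1-z_a\langle A_a\rangle,\\
\partial_t\langle A_aA_{a'}^*\rangle&=\langle A_a+A_{a'}^*\rangle-(2\gamma+i\omega_a-i\omega_{a'})\langle A_aA_{a'}^*\rangle,\\
\partial_t\langle A_aA_{a'}\rangle&=\langle A_a+A_{a'}\rangle-(z_a+z_{a'}+2\kappa)\langle A_aA_{a'}\rangle .
\end{aligned}\tag{9}$$

Their stationary values give the zero-frequency noise for arbitrary levels, exactly at order $g^4$:

$$\bar I^2S_J(0)=4\kappa\,{\rm Re}\sum_{a,a'}c_ac_{a'}\left[\frac{z_a+z_{a'}^*}{z_a^2z_{a'}^{*2}(2\gamma+i\omega_a-i\omega_{a'})}-\frac{z_a+z_{a'}}{z_a^2z_{a'}^2(z_a+z_{a'}+2\kappa)}\right]. \tag{10}$$

2. Now use the initial condition of [3], $A_a(0)=0$. Let $\gamma\to0$ and $\Delta t\to\infty$, with $\gamma\Delta t$ and a finite set of levels held fixed. All moments in (9) stay bounded except those with $\omega_a=\omega_{a'}$, for which

$$\langle A_aA_{a'}^*\rangle=\frac{\kappa}{|z_a|^2}\,\frac{1-e^{-2\gamma t}}{\gamma}+O(1).$$

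The martingale in (8) then has variance of order $\Delta t^2$, while the boundary term has variance $O(\Delta t)$. For the charge crossing the barrier we obtain

$$\delta G^2\to\chi\,\frac{2\gamma\Delta t-1+e^{-2\gamma\Delta t}}{2(\gamma\Delta t)^2},\qquad \chi=\frac1{\bar I^2}\sum_{\omega_a=\omega_{a'}}J_aJ_{a'}. \tag{11}$$

For $\gamma\Delta t\ll1$ this is the time-independent variance $\chi$ of the kind found by KMG. For $\gamma\Delta t\gg1$ it is $\chi/(\gamma\Delta t)$.

Equation (8) also explains the plateau. A martingale has uncorrelated increments, so the plateau does not come from a spectrum $\delta(f)$. It comes from white noise whose relative intensity, $\chi(1-e^{-2\gamma t})/\gamma$, initially grows in proportion to $t$. In the steady state $S_J=\chi/\gamma$ is flat on the scale $\omega\sim\gamma$, and $S_I$ is a single Lorentzian.

3. Let the couplings be equal, let $\delta E\ll\Delta E\ll T$ and $U\ll T$, and let the levels be uniformly dense on the scale $\Delta E$. Then $J_a\propto w_kL(\omega_a)$ with $L=(\kappa^2+\omega^2)^{-1}$. Replacing sums by integrals gives

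$$\frac{\sum_qL^2}{(\sum_qL)^2}\approx\frac{\delta E}{2\pi\kappa}=\frac{\delta E}{\Delta E},\qquad \frac{\sum_kw_k^2}{N^2}\approx\delta E\int f'^2dE=\frac{\delta E}{6T}.$$

For two ladders of equal spacing, every left level shares each Bohr frequency. If no Bohr frequencies coincide, only $a=a'$ contributes to $\chi$. Therefore

$$\chi\approx\frac{\delta E}{\Delta E}\quad\text{(equidistant)},\qquad \chi\approx\frac{\delta E}{\Delta E}\cdot\frac{\delta E}{6T}\quad\text{(no coincidences)}. \tag{12}$$

The first value exceeds (1) by the factor $T/\Delta E$. The second is smaller than (1) by the factor $\delta E/6\Delta E$.

The discrepancy originates in Eq. (14) of [3], which correlates all left levels lying within $\Delta E$ of each other. According to (11), two levels are correlated only if they share a Bohr frequency.

4. Accidental near-coincidences do not restore (1) on average. To see this, average (10) over right levels that form a Poisson process of density $1/\delta E$.

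As a function of $\omega_a$, the bracket in (10) decays as $\omega_a^{-2}$ and has poles only in the upper half-plane. The terms with $q\ne q'$ therefore average to zero. For $q=q'$ the second fraction integrates to zero for the same reason. The first is evaluated with

$$\int\frac{dE_q}{z_a^2z_{a'}^{*2}}=\frac{4\pi}{(2\lambda+i\Delta)^3},\qquad \lambda=\kappa+\gamma,\quad \Delta=E_{k'}-E_k .$$

The averaged noise power, divided by the square of the averaged current $2\pi g^2N/\delta E$, is

$$\frac{4\kappa\,\delta E}{\pi N^2}\sum_{k,k'}w_kw_{k'}\,{\rm Re}\,\frac1{(2\lambda+i\Delta)^2(2\gamma+i\Delta)}. \tag{13}$$

The correlation peak between levels thus has width $2\gamma$, not $\Delta E$. If the left levels are separated by distances of order $\delta E\gg\gamma$, the terms $k=k'$ dominate. They reproduce $\chi/\gamma$ with the second value in (12).

## IV. CONDUCTANCE FLUCTUATIONS AT ARBITRARY TRANSPARENCY

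1. Consider any fast noise, and arbitrary levels, couplings and weights. Let $d(\tau)^2={\rm Var}\,n(0,\tau)$. Since $0\le n\le N$, we have $d^2\le N\langle n(0,\tau)\rangle$, and (4) yields

$$\int_0^\infty e^{-\gamma\tau}d^2\,d\tau\le N\bar I/\gamma^2 .$$

The quantity $n(s,t)$ depends only on the noise in $[s,t]$. The intervals $[t-\tau,t]$ and $[-\tau',0]$ overlap for a set of $t$ of length $\tau+\tau'$. For these $t$ we bound the covariance by $d(\tau)d(\tau')$. For all other $t$ we gain the factor $\rho$ evaluated at the gap. Hence

$$\int dt\,\big|{\rm Cov}\big(n(t-\tau,t),n(-\tau',0)\big)\big|\le(\tau+\tau'+2\tau_c)\,d(\tau)\,d(\tau'). \tag{14}$$

Put $\alpha_j=\int_0^\infty\tau^je^{-\gamma\tau}d(\tau)\,d\tau$. The Cauchy–Schwarz inequality gives $\alpha_0^2\le N\bar I/\gamma^3$ and $\alpha_1^2\le2N\bar I/\gamma^5$. By (4) and (14),

$$\int|{\rm Cov}(I(t),I(0))|\,dt\le2\gamma^4(\alpha_0\alpha_1+\tau_c\alpha_0^2)\le 2N\bar I(\sqrt2+\gamma\tau_c).$$

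We conclude that, *for every fast noise and all $\omega$ and $\Delta t$,*

$$S_I(\omega)\le2\tau_t(\sqrt2+\gamma\tau_c),\qquad \delta G^2\le2(\sqrt2+\gamma\tau_c)\,\frac{\tau_t}{\Delta t}. \tag{15}$$

The level positions, the transparency, $T$ and $U$ enter only through $\tau_t$, that is, through the mean current per active level. This disproves the conjecture in the present model. The fluctuations must decay beyond the time $\tau_t$ at which the calculation of [3] stops.

2. One might suspect that the cutoff was put in through the common rate $\gamma$. For the noise (6) we can remove that assumption.

Let there be $N_L$ left levels and finitely many right levels, with arbitrary rates $\gamma_j>0$. In this paragraph and the next, $\gamma$ denotes $\frac12(\min_k\gamma_k+\min_q\gamma_q)$. Let $\Pi$ project a matrix onto its two inter-electrode blocks, so that $\Pi b=b$.

The noise multiplies the block $\sigma_{RL}$ by the increments of $Z$. Equation (2) therefore becomes

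$$d\sigma=(\mathcal L\sigma+\Gamma W)\,dt+dM,\qquad \mathcal Lx=-i[h,x]-\tfrac12\{\Gamma,x\}-\kappa\Pi x. \tag{16}$$

The martingale increment $dM$ has only the blocks $\sigma_{RL}\,d\eta$ and its adjoint. So $\langle\|dM\|^2\rangle=2\kappa\langle\|\Pi\sigma\|^2\rangle dt$.

In the steady state,

$$J(t)-\bar I=\int_{-\infty}^t\big(e^{\mathcal L^\dagger(t-s)}b,\,dM_s\big).$$

The increments $dM$ are uncorrelated, so

$$\bar I^2S_J(\omega)\,dt=\langle|(y,dM)|^2\rangle,\qquad y=(i\omega-\mathcal L^\dagger)^{-1}b .$$

Introduce the response function of the noise-averaged equation,

$$Y(\omega)={\rm Re}\,(y,b)=\int_0^\infty(b,e^{\mathcal L\tau}b)\cos\omega\tau\,d\tau .$$

Substitute $b=(i\omega-\mathcal L^\dagger)y$. The commutator and the term $i\omega$ drop out of the real part, leaving

$$Y(\omega)=\kappa\|\Pi y\|^2+\sum_{j,j'}\frac{\gamma_j+\gamma_{j'}}2|y_{jj'}|^2\ \ge\ (\kappa+\gamma)\|\Pi y\|^2. \tag{17}$$

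Since $|(y,dM)|\le\|\Pi y\|\,\|dM\|$, it follows that

$$\bar I^2S_J(\omega)\le\frac{2\kappa}{\kappa+\gamma}\,Y(\omega)\,\langle\|\Pi\sigma\|^2\rangle. \tag{18}$$

The matrix $\sigma$ is itself a fermionic density matrix, namely that of the junction with lead occupations $W$. Hence $\sigma^2\le\sigma$, which gives

$$\sigma_{LR}\sigma_{RL}\le\sigma_{LL}-\sigma_{LL}^2\le\tfrac14,\qquad \|\Pi\sigma\|^2\le N_L/2 .$$

Moreover, $\kappa\|\Pi y\|^2\le Y\le\|b\|\,\|\Pi y\|$ implies $Y\le\|b\|^2/\kappa$, and $\|b\|^2=2\sum|g_{kq}|^2$. Therefore, *for arbitrary lifetimes and all $\omega$,*

$$\bar I^2S_J(\omega)\le N_LY(\omega)\le2N_L\tau_{coh}\sum_{k,q}|g_{kq}|^2. \tag{19}$$

The right side contains no $\gamma_j$. No distribution of lifetimes, however broad, can make the noise power diverge at low frequency. The derivation used only $0\le\sigma\le1$, so the same bound holds for the full current at arbitrary lead occupations.

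3. Suppose now that all left levels are equally active. Relative quantities do not depend on the common weight, so take $W=P_L$ and $N=N_L$.

The matrix $x=\sigma-P_L$ satisfies $dx=(\mathcal Lx+b)dt+dM$, with $J=(b,x)$ and $\Pi x=\Pi\sigma$. Averaging this equation gives $Y(0)=\bar I$.

The Hamiltonian and the noise both rotate $x$ without changing its norm. For each realization, therefore,

$$\frac{d}{dt}\|x\|^2=2J-\sum_{j,j'}(\gamma_j+\gamma_{j'})|x_{jj'}|^2 .$$

In the steady state this gives $\langle\|\Pi\sigma\|^2\rangle\le\bar I/\gamma$. We insert this estimate, or the estimate $N_L/2$, into (18). *For any levels and any transparency,*

$$S_J(0)=S_I(0)\le\frac{1}{1+\gamma\tau_{coh}}\,\min\Big(\frac2\gamma,\ \tau_t\Big). \tag{20}$$

The constant 2 cannot be lowered. Take one resonant pair of levels with $g\to0$, so that $\tau_t\to\infty$, and let $Z$ change sign at rate $\kappa/2$. The amplitude $A\propto J$ is then real. It obeys $\dot A=1-\gamma A$ and changes sign at each jump. Thus $\langle A\rangle=1/(\gamma+\kappa)$ and $\langle A^2\rangle=\langle A\rangle/\gamma$, and the covariance decays as $e^{-(\gamma+\kappa)|t|}$. This gives

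$$S_J(0)=\frac{2\kappa}{\gamma(\gamma+\kappa)},$$

which is equality in (20) for every value of $\gamma\tau_{coh}$.

4. For equal $\gamma_j$, the bound (20) extends to all frequencies. In this case $e^{\gamma\tau}(b,e^{\mathcal L\tau}b)$ is the autocorrelation function of the matrix process $\mathcal U^\dagger(t,0)\,b\,\mathcal U(t,0)$. By Bochner's theorem,

$$Y(\omega)=\int\frac{\gamma\,\nu(d\omega')}{\gamma^2+(\omega-\omega')^2},\qquad \nu\ge0 .$$

We use the identity

$$4(1+s_1^2)(1+s_2^2)-3\big[1+(s_1+s_2)^2\big]=(s_1-s_2)^2+(1-2s_1s_2)^2\ge0$$

with $s_1=\omega/\gamma$ and $s_2=(\omega'-\omega)/\gamma$. It gives $Y(\omega)\,\gamma^2/(\gamma^2+\omega^2)\le\frac43Y(0)$. Then (18) yields

$$S_I(\omega)\le\tfrac43\min(2/\gamma,\ \tau_t)\qquad\text{for all }\omega. \tag{21}$$

## V. EQUIDISTANT LEVELS

1. The illustrative case of [3], equidistant levels with equal couplings, can be solved completely. Let $E_k=k\,\delta E$ and $E_q=q\,\delta E+\varepsilon$ for all integers $k$ and $q$.

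Each ladder describes motion at unit speed round a ring of length $\tau_g$. Equal couplings mean that the two rings touch at one point. We define this contact by its transmission probability $D\in(0,1)$. For small $g$ one has $D\approx(2\pi g/\delta E)^2$. We use the gauge in which the noise factor multiplies the tunnel amplitude.

We make three assumptions about the noise:

- $Z$ is stationary, and its law is unchanged by a constant phase factor.
- $Z$ on $t\le0$ is independent of $Z$ on $t\ge\tau_g/2$.
- $K(x)$ and $K_2(x)=\langle Z^2(x)Z^{*2}(0)\rangle$ are real.

An example is $Z=\psi/|\psi|$, where $\psi$ is a smooth circular Gaussian process whose covariance is real and vanishes beyond $\tau_g/2$.

2. The current involves only the $2\times2$ matrix $\sigma$ at coinciding points of the rings. This matrix evolves independently at each co-moving point. At coinciding points $W$ equals $(N/\tau_g)P_L$, whatever the shape of the weights $w_k$.

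We can therefore describe $\sigma$ by a Bloch vector, normalized to trace $N/\tau_g$. Let $m$ be its longitudinal component, with $m=1$ for the left ring, and let $\mu$ be its complex transverse component.

A passage through the contact rotates this vector about a transverse axis. The rotation angle has cosine $c=1-2D$ and sine $s=2\sqrt{D(1-D)}$. The axis is fixed by $\zeta(t)$, which equals $Z^*(t)$ up to a constant phase. With $v={\rm Re}(\mu\zeta^*)$, the rotation is

$$m^+=cm-sv,\qquad \mu^+=(1-D)\mu+sm\zeta-D\mu^*\zeta^2. \tag{22}$$

During the next revolution, $m^+$ becomes $1+r(m^+-1)$, where $r=e^{-\gamma\tau_g}$. Meanwhile $\mu^+$ is multiplied by $r$ and by a fixed phase due to $\varepsilon$.

Let $m(t)$ and $\mu(t)$ refer to the point arriving at the contact at time $t$. They are independent of $\zeta(t)$, which is uniformly distributed. Consequently

$$J=\frac N{\tau_g}\Big(Dm+\frac{sv}2\Big),\qquad \bar m=\frac{1-r}{1-rc},\qquad \bar I=\frac{ND\bar m}{\tau_g}. \tag{23}$$

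The fluctuation of $m$ obeys $\delta m(t+\tau_g)=r[c\,\delta m(t)-sv(t)]$. Hence $J-\bar I$ is $Nsv/2\tau_g$ passed through the linear filter

$$F(\omega)=\frac{1-re^{-i\omega\tau_g}}{1-rce^{-i\omega\tau_g}} .$$

3. It remains to find the covariance of $v$. For $|x|>\tau_g/2$ we have $\langle v(t)v(t+x)\rangle=0$, because the later $\zeta$ is independent of all other factors and has zero mean.

For $|x|\le\tau_g/2$, the pair $\zeta(t),\zeta(t+x)$ is independent of both Bloch vectors. Define

$$B={\rm Re}\langle\mu(t)\mu^*(t+x)\rangle,\qquad C={\rm Cov}\big(m(t),m(t+x)\big).$$

Phase invariance removes every average with unequal powers of $\zeta$ and $\zeta^*$. So $\langle v(t)v(t+x)\rangle=KB/2$, and (22) together with stationarity gives

$$C=r^2\big[c^2C+\tfrac12s^2KB\big],\qquad B=r^2\big\{[(1-D)^2+D^2K_2]B+s^2K(\bar m^2+C)\big\}. \tag{24}$$

The solution is $B=r^2s^2\bar m^2K/\mathcal N$, where

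$$\mathcal N(x)=1-r^2\big[(1-D)^2+D^2K_2(x)\big]-\frac{r^4s^4K^2(x)}{2(1-r^2c^2)} .$$

Combining this with (23), we obtain *for any transparency, relaxation rate and frequency*

$$S_J(\omega)=2r^2(1-D)^2\,|F(\omega)|^2\int_{-\tau_g/2}^{\tau_g/2}\frac{K^2(x)\cos\omega x}{\mathcal N(x)}\,dx. \tag{25}$$

Temperature, bias and the offset $\varepsilon$ have dropped out exactly.

For $D\ll\gamma\tau_g\ll1$, Eq. (25) gives $S_J(0)\approx\int K^2dx/(\gamma\tau_g)$. When $K$ is close to an exponential, this is $\delta E/(\gamma\Delta E)$, in agreement with the independent result (11), (12).

For $\gamma\tau_g\ll D$, the factor $|F(0)|^2=\bar m^2$ is small. Weak relaxation then produces a dip at zero frequency.

## VI. DISCUSSION AND COMPARISON WITH EXPERIMENTS

1. A measurement registers the quantum noise at fixed $u(t)$ in addition to the excess noise. By Wick's theorem, the quantum current correlator is a product of two one-electron propagators, each decaying as $e^{-\gamma|t|/2}$. It therefore contributes no 1/f tail either.

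The quantum noise can, however, cancel the excess noise. Take a closed junction with the left side full and the right side empty, and put $\mathcal T=P_L\mathcal U^\dagger P_R\,\mathcal UP_L$. At fixed noise, the counted charge $Q$ has mean ${\rm tr}\,\mathcal T$ and variance ${\rm tr}(\mathcal T-\mathcal T^2)$ [14].

Since $\mathcal T_{kk}=p_k$ and ${\rm tr}\,\mathcal T^2\ge\sum_kp_k^2$, averaging over any noise gives

$${\rm Var}\,Q-\langle Q\rangle={\rm Var}\,{\rm tr}\,\mathcal T-\langle{\rm tr}\,\mathcal T^2\rangle\le\sum_{k\ne k'}{\rm Cov}(p_k,p_{k'})-\sum_k\langle p_k\rangle^2. \tag{26}$$

Fluctuations of a single $p_k$ thus never raise the counted noise above the Poisson value. Only correlations between different levels can do so. By (11), such correlations grow as $\Delta t^2$ only for coinciding Bohr frequencies. A related reduction to classical counting statistics is known for the quantum exclusion process [9].

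2. For one junction in the Ni–Al$_2$O$_3$ cermet of [15], KMG quote $\delta E\approx0.2$ meV, $\tau_t\approx3\times10^{-8}$ s and $\tau_c\approx1.5\times10^{-10}$ s. The observed relative spectrum is $6\times10^{-3}/f$.

The levels are resolved only if $\gamma\lesssim\delta E/\hbar\approx3\times10^{11}\,{\rm s}^{-1}$. Under this condition, (15) limits the one-sided spectrum $2S_I$ to about $6\times10^{-6}\,{\rm Hz}^{-1}$. The quoted law exceeds this limit below about 1 kHz, and by a factor of $10^3$ at 1 Hz. Within the model, fast noise and discreteness cannot account for that measurement.

## VII. CONCLUSION

Level discreteness does convert fast voltage noise into conductance noise, as KMG proposed. For weak tunnelling its magnitude is set by coincidences of Bohr frequencies, Eq. (11), and for equidistant levels it is known at every transparency, Eq. (25). Its spectrum is bounded for any levels and any fast noise, Eqs. (15) and (19)–(21). A 1/f law in such a junction therefore requires an ingredient absent from this model, such as slow noise, leads with memory, or the back-action of the electrons on the voltage.

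## REFERENCES

1. P. Dutta and P. M. Horn, Rev. Mod. Phys. 53, 497 (1981).
2. M. B. Weissman, Rev. Mod. Phys. 60, 537 (1988).
3. Yu. E. Kuzovlev, Yu. V. Medvedev and A. M. Grishin, arXiv:cond-mat/0010447.
4. Yu. E. Kuzovlev, arXiv:cond-mat/0004398.
5. Yu. E. Kuzovlev, arXiv:1207.0058; arXiv:1803.09250.
6. K. A. Kazakov, arXiv:2007.14481.
7. F. Marquardt and C. Bruder, arXiv:cond-mat/0402099.
8. H. Förster, S. Pilgram and M. Büttiker, arXiv:cond-mat/0502400.
9. M. Albert, D. Bernard, T. Jin, S. Scopa and S. Wei, arXiv:2601.16883.
10. M. Tur, B. Moslehi, J. E. Bowers et al., Proc. SPIE 412 (1983), doi:10.1117/12.935790.
11. O. Hod, C. A. Rodríguez-Rosario, T. Zelovich and T. Frauenheim, arXiv:1512.05862.
12. D. Gruss, K. A. Velizhanin and M. Zwolak, arXiv:1604.02962.
13. R. C. Bradley, Probab. Surveys 2, 107 (2005).
14. L. S. Levitov and G. B. Lesovik, JETP Lett. 58, 230 (1993).
15. J. V. Mantese, W. I. Goldburg, D. H. Darling et al., Solid State Commun. 37, 353 (1981).
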